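# Solutions of high genus to a free boundary problem concerning mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded domains whose torsion function has normal derivative inversely proportional to the mean curvature of the boundary. For the largest admissible constant of proportionality, Magnanini and Poggesi proved that the domain is a ball. Cavallina left open whether the same holds for smaller constants. We show that it fails in every dimension $N\ge3$, and that there are solutions of infinitely many topological types. In $\mathbb R^3$, every sufficiently large genus occurs. Our solutions consist of a large ball and a necklace of small balls, joined by catenoidal necks. They converge to a ball in the Hausdorff sense, and their constants converge to the critical one. We also obtain nontrivial two phase solutions with a spherical inclusion of arbitrary conductivity.

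## 1 Introduction

### 1.1 Problem setting and known results

Let $\Omega\subset\mathbb R^N$ be a bounded $\mathcal C^2$ domain with outer unit normal $\nu$ and mean curvature $H=\operatorname{div}_\tau\nu$. Given a possibly empty open set $D$ with $\overline D\subset\Omega$ and a number $\sigma_c>0$, put $\sigma=\sigma_c$ in $D$ and $\sigma=1$ elsewhere. We call $(D,\Omega)$ a *solution* if, for some constant $d>0$, there is a function $u$ with

$$-\operatorname{div}(\sigma\nabla u)=1\quad\text{in }\Omega,\tag{1.1}$$
$$u=0\quad\text{on }\partial\Omega,\tag{1.2}$$
$$\partial_\nu u=-d/H\quad\text{on }\partial\Omega.\tag{1.3}$$

Dilations preserve both the problem and the value of $d$. Balls (for $D=\emptyset$) and pairs of concentric balls are solutions with $d=\frac{N-1}N$. These are the *trivial* solutions.

Serrin [Se] proved that the ball is the only domain whose torsion function has constant normal derivative. His method of moving planes also applies when $|\nabla u|$ is a nondecreasing function of $H$, but (1.3) has the opposite monotonicity. See [Ni] for the role of this sign in an exterior problem.

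Condition (1.3) arises in the equality case of the Heintze–Karcher inequality. Magnanini and Poggesi [MP] showed that, when $D=\emptyset$ and $d=\frac{N-1}N$, it characterizes balls. Cavallina [Ca] then treated arbitrary $d$. He proved that $d\le\frac{N-1}N$ for every solution, with equality only for the trivial ones. He constructed nontrivial two phase solutions near concentric balls, including branches on which $D$ stays a ball, which bifurcate at certain critical values of $\sigma_c$. For $D=\emptyset$ he showed that balls are isolated in the $\mathcal C^{2,\alpha}$ topology. He left open whether balls are the only one phase solutions, and raised the possibility of solutions of more complicated topology [Ca, Remark 5.3].

### 1.2 Main results for overdetermined problem (1.1)–(1.3)

We answer this question in every dimension $N\ge3$. Write $\mathbb R^N=\mathbb R^2\times\mathbb R^{N-2}$. Let $\Gamma_n$ be the product of $O(N-2)$ and the symmetry group of a regular $n$-gon in $\mathbb R^2$ with a vertex at $e_1$.

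**Theorem I.** *Let $N\ge3$. There is $n_0=n_0(N)$ such that, for every integer $n\ge n_0$, problem (1.1)–(1.3) with $D=\emptyset$ has a smooth, bounded, $\Gamma_n$-invariant solution $\Omega_n$, with constant $d_n$, satisfying the following.*

1. *$\overline{\Omega_n}$ is a ball with $n$ one-handles attached. For $N=3$, $\partial\Omega_n$ is a connected embedded surface of genus $n$.*
2. *$B_{1-o(1)}\subset\Omega_n\subset B_{1+o(1)}$ as $n\to\infty$.*
3. *$\frac{N-1}N-d_n$ lies between two positive multiples, depending only on $N$, of $n^{-(2N-6+2/N)}$.*

Thus the theorem of [MP] does not extend to any interval of constants ending at $\frac{N-1}N$. Also, balls are not isolated in the Hausdorff topology. In the two phase case, no criticality of $\sigma_c$ is needed to break the symmetry.

**Theorem II.** *Let $N\ge3$, $n\ge n_0$ and $\sigma_c>0$. Let $D$ be a bounded $\Gamma_n$-invariant open set, for instance a ball centered at the origin. Then there are smooth domains $\Omega$ of arbitrarily large diameter, with the topology of $\Omega_n$, such that $(D,\Omega)$ solves (1.1)–(1.3).*

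Here is the idea, for $N=3$. We place $n$ unit balls around the equator of a ball of radius about $n/\pi$, and open a catenoidal neck at each point of contact. A neck of waist $\varepsilon$ pulls on each of its two balls with a force of order $\varepsilon$. If $H$ were constant, the small balls could not be in equilibrium, in agreement with Alexandrov's theorem.

However, the torsion function of the large ball leaks through the necks. On a small ball, at distance $r$ from the neck, this raises $|\nabla u|$ by about $n\varepsilon^3/r^3$. By (1.3), the small ball is flattened on a disc of radius $(n\varepsilon^3)^{1/3}$, and so it is pushed outwards with a force of order $n^{2/3}\varepsilon^2$. The two forces cancel when $\varepsilon\sim n^{-2/3}$. The large ball feels no comparable reaction, which is possible because the problem has no conserved flux through the necks.

Gluing spheres along a balanced graph goes back to Kapouleas [Ka]. In his compact examples the repulsive forces come from self-intersecting necks. Butscher [Bu] balanced necks against a prescribed mean curvature, and del Pino, Musso and Zúñiga [PMZ] and del Pino, Frank and Musso [PFM] balanced them against the Coulomb term of the liquid drop model. We borrow from this literature the general gluing scheme and the linear theory on the catenoid (see also [MaP]). The new ingredient is the repulsion produced by the leak. Note also that our nonlocal term is of leading order on the balls.

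The paper is arranged as follows. Section 2 treats the building blocks, and Section 3 assembles them into a family of domains. In Section 4 we estimate the torsion function of these domains. Theorem I is proved in Section 5 and Theorem II in Section 6. The appendix contains the linear theory on the catenoid.

## 2 Nearly spherical domains and catenoids

### 2.1 Preliminaries

Put
$$m=N-1,\qquad p=m+\tfrac14,\qquad \alpha=1-\tfrac mp,\qquad \varpi=|\mathbb S^{m-1}|.$$
Let $B$ be the unit ball of $\mathbb R^N$ and $\mathbb S=\partial B$. From now on, torsion functions solve $-\Delta u=N$, and $q=|\nabla u|$ on the boundary. The equation to be solved is
$$H=m(1-\delta)/q,\tag{2.1}$$
which is (1.3) with $d=(1-\delta)m/N$.

The letters $c_0,C_0$ denote positive constants depending only on $N$, and $A\asymp A'$ means $c_0A\le A'\le C_0A$. The construction involves constants $a_1^\pm,a_2^\pm,\lambda,K,T$, which will be fixed in this order in Section 5. Constants $C$ may depend on them and on fixed Lebesgue exponents. All statements are for $n$ large in terms of these constants. The symbol $o(\cdot)$ refers to $n\to\infty$ and is uniform in the unknowns.

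We fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We write $\|\cdot\|_l$ for $L^l$ norms and $\|\cdot\|_{2,l}$ for the norm of $W^{2,l}(\mathbb S)$.

### 2.2 Nearly spherical domains

For small $g\in W^{2,p}(\mathbb S)$, let $B_g=\{s\theta:\theta\in\mathbb S,\ 0\le s<1+g(\theta)\}$, with torsion function $u_g$. We regard its mean curvature $H_g$ and boundary gradient $q_g$ as functions on $\mathbb S$. With $\bar g$ the harmonic extension of $g$ to $B$, set
$$Lg=-\Delta_{\mathbb S}g-m\,\partial_\nu\bar g,\qquad \mathcal N(g)=H_g-\frac m{q_g}-Lg.$$

As in [Ca], $L$ multiplies spherical harmonics of degree $k$ by $k(k-1)$. Let $\Pi$ be the projection onto degrees $0$ and $1$. Let $\mathcal G$ be the operator that vanishes on these degrees and inverts $L$ on the others, so that $L\mathcal G=\mathrm{Id}-\Pi$.

Since $L$ is an elliptic pseudodifferential operator of order $2$, $\mathcal G$ has order $-2$ (see [Ta]). Hence $\mathcal G:L^l\to W^{2,l}$ is bounded for $1<l<\infty$. Its kernel is smooth off the diagonal, with gradient bounded by $C_0|\theta-\theta'|^{1-m}$.

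**Lemma 2.1.** *Fix $l\in(1,p]$. If $\|g\|_{2,p}$ is small enough, then*

1. *$\|q_g-1\|_\infty\le C\|g\|_{2,p}$;*
2. *$\|\mathcal N(g)\|_l\le C\|g\|_{2,p}\|g\|_{2,l}$;*
3. *$\|\mathcal N(g)\|_1\le C\|g\|_{2,l}^2+C\|g\|_{2,p}^2\|g\|_{2,1}$, provided $l>\frac{2m}{m+2}$.*

*Proof.* By the Sobolev embedding on $\mathbb S$, we have $\|\bar g\|_{W^{2,l_1}(B)}\le C\|g\|_{2,l}$ for $1<l_1<lN/m$. Fix $l_0\in(N,pN/m)$. Then $\Psi(y)=(1+\bar g(y))y$ is a $W^{2,l_0}$ diffeomorphism of $B$ onto $B_g$, close to the identity in $\mathcal C^1$.

Write $|v|_k=\sum_{i\le k}|\nabla^iv|$. The function $v=\big(u_g-\frac{1-|X|^2}2\big)\circ\Psi$ equals $g+g^2/2$ on $\mathbb S$. It solves a linear equation $\Delta v=\mathcal Av$, where
$$|\mathcal Av|\le C(|\bar g|_1|v|_2+|\bar g|_2|v|_1).$$
For $1<l_1\le l_0$, the Hölder and Sobolev inequalities show that $\mathcal A:W^{2,l_1}(B)\to L^{l_1}(B)$ has norm at most $C\|g\|_{2,p}$. A Neumann series then gives $v\in W^{2,l_0}(B)$, with $\|v\|_{W^{2,l_1}}\le C\|\bar g\|_{W^{2,l_1}}$ and
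$$\|v-\bar g\|_{W^{2,l_1}}\le C\big\||\bar g|_1(|v|_2+|\bar g|_2)+|\bar g|_2|v|_1\big\|_{l_1}\le C\|g\|_{2,p}\|\bar g\|_{W^{2,l_1}}.\tag{2.2}$$

Since $\nabla u_g\circ\Psi=-\Psi+(D\Psi)^{-T}\nabla v$, on $\mathbb S$ we have
$$q_g=1+g-\partial_\nu v+O(|\bar g|_1^2+|v|_1^2).$$
This proves (1). The formula for the mean curvature of a radial graph gives
$$H_g=m-mg-\Delta_{\mathbb S}g+O\big(|g|_1^2+(|g|+|\nabla g|^2)|\nabla^2g|\big).$$
Therefore, on $\mathbb S$,
$$|\mathcal N(g)|\le C\big((|g|+|\nabla g|^2)|\nabla^2g|+|\bar g|_1^2+|v|_1^2+|\nabla(v-\bar g)|\big).$$
Now (2) follows from (2.2) with $l_1=l$ and the trace theorem.

For (3), choose $l_1$ with $\frac{2N}{N+1}<l_1<\min\{N,lN/m\}$. Then $W^{1,l_1}(B)$ has traces in $L^2(\mathbb S)$, which bounds the integrals of $|\bar g|_1^2$ and $|v|_1^2$ by $C\|g\|_{2,l}^2$. Define $l_2>1$ by $1/l_2=2/l_1-1/N$. The first inequality in (2.2), with exponent $l_2$, gives $\|v-\bar g\|_{W^{2,l_2}}\le C\|g\|_{2,l}^2$. Finally, $W^{2,l}(\mathbb S)\subset L^{l/(l-1)}$ bounds $\int|g||\nabla^2g|$ in the same way, and $\int|\nabla g|^2|\nabla^2g|\le C\|g\|_{2,p}^2\|g\|_{2,1}$. ∎

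### 2.3 Catenoids

Use coordinates $(x,z)\in\mathbb R^m\times\mathbb R$ and put $r=|x|$. The catenoid of waist $\varepsilon$ is
$$\mathcal C_\varepsilon=\{|z|=\gamma_\varepsilon(r)\},\qquad \gamma_\varepsilon(r)=\int_\varepsilon^r\big((s/\varepsilon)^{2m-2}-1\big)^{-1/2}ds.$$
Its inside is the side containing the axis. Fix a smooth transversal field $V$ on $\mathcal C_1$ which points inside, respects all symmetries, and equals $(0,\operatorname{sgn}z)$ for $r\ge2$. Transfer it to $\mathcal C_\varepsilon$ by dilation. Put
$$[\varphi]_1=\frac{|\varphi|}r+|\nabla\varphi|,\qquad[\varphi]_2=\frac{[\varphi]_1}r+|\nabla^2\varphi|.$$

If $[\varphi]_1$ is small, the hypersurface $\{X+\varphi(X)V(X):X\in\mathcal C_\varepsilon\}$ has mean curvature $J\varphi+Q(\varphi)$. Here $J\varphi=(\Delta_{\mathcal C_\varepsilon}+|A|^2)(\varphi|V\cdot\nu|)$, with $A$ the second fundamental form, and
$$|Q(\varphi)|\le C_0[\varphi]_1[\varphi]_2,\qquad |J\varphi-\Delta_x\varphi|\le C_0(\varepsilon/r)^2[\varphi]_2\quad\text{for }r\ge2\varepsilon.\tag{2.3}$$
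Indeed, for $r\ge2\varepsilon$ the mean curvature is $\operatorname{div}\big(\nabla f/\sqrt{1+|\nabla f|^2}\big)$ with $f=\gamma_\varepsilon+\varphi$. For $r\le2\varepsilon$, the bound on $Q$ follows by scaling, because the mean curvature is quasilinear.

The next lemma is proved in the appendix.

**Lemma 2.2.** *There is a linear map $\xi\mapsto\phi$, defined for compactly supported $\xi\in L^p(\mathcal C_\varepsilon)$ and compatible with symmetries and dilations, such that $J\phi=\xi$. If $\xi$ vanishes for $r>2\Lambda\varepsilon$, then*
$$\varepsilon^{-\alpha}\sup[\phi]_1+\|[\phi]_2\|_p\le C_\Lambda\|\xi\|_p,$$
*where $C_\Lambda\ge1$ depends only on $N$ and $\Lambda$. If $\xi$ is also even in $x$, then*
$$r[\phi]_1\le C_\Lambda\varepsilon^{1+\alpha}\log(2r/\varepsilon)\,\|\xi\|_p.$$

We fix $\Lambda=\Lambda(n)\to\infty$, growing so slowly that $\Lambda C_\Lambda\le\log n$.

## 3 A family of domains with necks

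### 3.1 Scales and unknowns

There will be $n$ *radial* necks (index $i=1$), joining the large ball to the small ones. There will also be $n$ *ring* necks ($i=2$), joining consecutive small balls. A radial neck has a half of type $j=0$ on the large ball and a half of type $j=1$ on the small ball. Both halves of a ring neck have type $j=2$.

Put $s_1=n^{-(m-1)/N}$. Put $s_2=s_1$ if $m=2$, and $s_2=s_1^{N/m}$ if $m\ge3$. For $i=1,2$, with $\lambda\in(0,1)$, let
$$\varepsilon_i=a_is_i^{m/(m-1)},\qquad\rho_i=\lambda s_i,\qquad k_i=1.$$
Let $\varepsilon_0=\varepsilon_1$, and
$$(\rho_0,k_0)=(n^{-1/12},n^{-1/2})\ \text{ if }m=2,\qquad(\rho_0,k_0)=(\rho_1,1)\ \text{ if }m\ge3.$$
A half-neck of type $j$ has waist $\varepsilon_j$ and is cut off at radius $\rho_j$, where its curvature has order $k_j$. Finally, let
$$b_j=k_j\rho_j^{m/p},\qquad h_j=\gamma_{\varepsilon_j}(4\rho_j),\qquad\beta_l=nk_0\,(n^{1-m}\rho_0^m)^{1/l}.$$

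For $a_i\in[a_i^-,a_i^+]\subset(0,\infty)$, these definitions give
$$\begin{gathered}n\varepsilon_1^N=(a_1s_1)^N,\qquad C^{-1}\le\frac{\varepsilon_j^{m-1}}{k_j\rho_j^m}\le C,\qquad s_1^N\le s_2^m\le s_1^m,\\ b_0,b_2\le b_1,\qquad \beta_1\le Cs_2^m,\qquad h_j=o(\rho_j).\end{gathered}\tag{3.1}$$
Moreover, $\varepsilon_j/\rho_j$, $b_j$ and $\beta_p$ are bounded by negative powers of $n$. Let us check this for $\beta_p$. For $m\ge3$, it amounts to $(m-1)(2m+1)>(m+1)p$, which is true. For $m=2$ we have, up to constant factors,
$$\beta_p=n^{-1/54},\qquad b_0=n^{-31/54},\qquad b_1=n^{-8/27},\qquad\varepsilon_1^\alpha=n^{-2/27}.\tag{3.2}$$
(The smallness of $\beta_p$ is the reason for the special choice of $\rho_0$ when $m=2$.)

Let $\mathbb S'=\{\theta\in\mathbb S:\theta_1>-1/2\}$. We denote by $\mathcal X$ the set of all $(a_1,a_2,t,\mu_0,\mu_1,\xi_1,\xi_2)$ satisfying the following conditions, for $l=1$ and $l=p$.

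- $a_i\in[a_i^-,a_i^+]$ and $|t|\le Ts_2$.
- $\mu_0\in L^p(\mathbb S)$ is $\Gamma_n$-invariant, and $\|\mu_0\|_l\le K\beta_l$.
- $\mu_1\in L^p(\mathbb S)$ is invariant under the stabilizer of $e_1$ in $\Gamma_n$, and
$$\|\mu_1\|_l\le Ks_1^{m/l},\qquad\|\mu_1\|_{L^l(\mathbb S')}\le Ks_2^{m/l}.$$
- $\xi_i\in L^p(\mathcal C_1)$ vanishes for $r>2\Lambda$ and has norm at most $1$. Both $\xi_1$ and $\xi_2$ are $O(N-2)$-invariant in the last $N-2$ components of $x$. In addition, $\xi_1$ is even in $x$ and $\xi_2$ is even in $z$.

By interpolation, the bounds on $\mu_0$ and $\mu_1$ hold for all $l\in[1,p]$. We now associate a domain to each element of $\mathcal X$.

### 3.2 The bodies

Define $\delta$ by $m|\mathbb S|\delta=\int_{\mathbb S}\mu_0$, so that $|\delta|\le C\beta_1$. Put $g_0=\mathcal G\mu_0$ and $\hat g=\mathcal G\mu_1$. Let
$$\omega_t=\big(-\sin(\tfrac\pi n+t),\ \cos(\tfrac\pi n+t),\ 0\big),\qquad\omega_t'=\tfrac d{dt}\omega_t.$$
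The reflection in the hyperplane $\omega_0^\perp$ belongs to $\Gamma_n$. We correct $\hat g$ so that the outer normal at the point of direction $\omega_t$ is exactly $\omega_0$.

To do so, let $Y$ be the sum of $\chi(|\theta-\omega_t|/s_2)\,\theta\cdot\omega_t'$ and its reflection under $\theta_2\mapsto-\theta_2$. Set
$$\kappa=(1+\hat g(\omega_t))\tan t-\nabla\hat g(\omega_t)\cdot\omega_t',\qquad g_1=\hat g+\kappa Y.$$
By symmetry, $\nabla g_1(\omega_t)=(1+g_1(\omega_t))\tan t\;\omega_t'$. The normal $(1+g_1)\theta-\nabla g_1$ at $\theta=\omega_t$ is therefore parallel to $\omega_0$, as required.

Splitting the kernel of $\mathcal G$ at distance $s_2$ from $\omega_t$, we obtain
$$|\nabla\hat g(\omega_t)|\le C_0\big(s_2^\alpha\|\mu_1\|_{L^p(\mathbb S')}+s_2^{1-m}\|\mu_1\|_{L^1(\mathbb S')}+\|\mu_1\|_1\big)\le C_0Ks_2.\tag{3.3}$$
Hence $|\kappa|\le Cs_2$. Since $\|Y\|_{2,l}\le Cs_2^{m/l-1}$, for fixed $l\in(1,p]$ we get
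$$\|g_0\|_{2,l}\le C\beta_l,\qquad\|g_1\|_{2,l}\le Cs_1^{m/l},\qquad\|g_1\|_{W^{2,p}(\{\theta_1>-1/3\})}\le Cb_2.\tag{3.4}$$
In particular, $g_0$ and $g_1$ tend to zero in $\mathcal C^{1,\alpha}$.

Define $\ell$ and $R$ by
$$\ell\sin\tfrac\pi n=(1+g_1(\omega_t))\cos t+h_2,\qquad R(1+g_0(e_1))=\ell-1-g_1(-e_1)-h_0-h_1.\tag{3.5}$$
Then $R=(1+o(1))n/\pi$. The *bodies* are $U_0=RB_{g_0}$, $U_1=\ell e_1+B_{g_1}$, and the images of $U_1$ under $\Gamma_n$. For a body $U$, we write $u_U,q_U,H_U$ for its torsion function, boundary gradient and mean curvature. We set $(R_U,g)=(R,g_0)$ for the large body, and $(R_U,g)=(1,g_1)$ for the small ones.

The *base points* are the following points and their images under $\Gamma_n$: the point of $\partial U_0$ of direction $e_1$ (type 0), and the points of $\partial U_1$ of directions $-e_1$ (type 1) and $\omega_t$ (type 2).

At a base point $X_*$ of type $j$, let $e$ be the inner unit normal and put $o=X_*-h_je$. We use coordinates $X=o+x+ze$, with $x\perp e$. By symmetry and (3.5), the base points come in pairs with the same center $o$ and opposite vectors $e$. Near $X_*$, the boundary of the body is a graph $z=h_j+w(x)$ over $\{r\le1/4\}$, with $w(0)=0$ and $\nabla w(0)=0$.

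**Lemma 3.1.** *We have $\|\nabla^2w\|_{L^p(r\le1/4)}\le C_0$, and*
$$\|[w]_2\|_{L^p(r\le4\rho_j)}\le Cb_j,\qquad [w]_1\le Cb_jr^\alpha\quad\text{for }r\le4\rho_j.$$
*For $r\le1/4$, we have $w\ge r^2/2-Cb_jr^{1+\alpha}$ if $j=1,2$, and $w\ge-Cb_1r^{1+\alpha}$ if $j=0$.*

*Proof.* At corresponding points, $|\nabla^2w|\le C_0R_U^{-1}(1+|\nabla^2g|)$. By (3.4), the term $R_U^{-1}|\nabla^2g|$ has norm at most $Cb_j$ in $L^p(r\le1/4)$. For $j=0$, this uses the $n$ disjoint congruent neighborhoods of the base points, each of which carries at most $1/n$ of $\int|\nabla^2g_0|^p$.

Since $R_U^{-1}\le k_j$, we get $\|\nabla^2w\|_{L^p(r\le4\rho_j)}\le Cb_j$. The upper bounds follow from the inequalities of Morrey and Hardy, as $p>m$. The lower bound for $j=0$ also follows from Morrey's inequality, because $1/R\le b_1$.

For $j=1,2$, the outer normal near $X_*$ differs from $\theta$ by a field of $\mathcal C^\alpha$ norm at most $Cb_j$. Comparing its horizontal components at $x$ and at $0$ gives
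$$\nabla w/\sqrt{1+|\nabla w|^2}=x+O(b_jr^\alpha).$$
Thus $x\cdot\nabla w\ge r^2-Cb_jr^{1+\alpha}$, and we integrate along rays. ∎

### 3.3 The necks

Consider a neck of index $i$ and write $\varepsilon=\varepsilon_i$. We place $\mathcal C_\varepsilon$ with center $o$ and axis $e$, with the last $N-2$ components of $x$ along $\mathbb R^{N-2}$. Copies of a neck are identified by $\Gamma_n$. Put
$$\xi=\Lambda b_i\,\varepsilon^{-m/p}\,\xi_i(\cdot/\varepsilon),$$
and let $\phi$ be given by Lemma 2.2. Then
$$\sup[\phi]_1\le b_i\varepsilon^\alpha\log n=o(\rho_i),\qquad\|[\phi]_2\|_p\le b_i\log n.\tag{3.6}$$
If a half of this neck has type $j$, we also have
$$\sup_{r\le4\rho_j}r[\phi]_1=o(k_j\rho_j^2),\qquad b_i^2\varepsilon^\alpha\log^2n=o(b_j).\tag{3.7}$$
This is clear when $(\rho_j,k_j)=(\rho_i,1)$. In the remaining case $m=2$, $j=0$, it follows from (3.2) and the last assertion of Lemma 2.2. Indeed, up to logarithms, the left sides are $O(n^{-28/27})$ and $O(n^{-2/3})$, while $k_0\rho_0^2=n^{-2/3}$ and $b_0=n^{-31/54}$.

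On a half-neck of type $j$, define
$$\eta=1-\chi\Big(\frac r{2\varepsilon}\Big),\qquad\zeta=1-\chi\Big(\frac r{\Lambda\varepsilon}\Big),\qquad\chi_j=\chi\Big(\frac r{\rho_j}\Big),$$
$$\psi=(1-\chi_j)(h_j-\gamma_\varepsilon),\qquad\varphi=\eta w+\chi_j\phi+\psi.$$
We replace the *cap* $\{z=h_j+w(x),\ r\le2\rho_j\}$ of $\partial U$ by the corresponding half of $\{X+\varphi V\}$. For $r\ge4\varepsilon$, this half is the graph of
$$f=h_j+w+\chi_j(\gamma_\varepsilon-h_j+\phi),\tag{3.8}$$
so it joins $\partial U$ at $r=2\rho_j$. The two halves fit together, since $\varphi=\phi$ near the waist. We obtain a closed $\Gamma_n$-invariant hypersurface $\Sigma$ of class $W^{2,p}$. Away from the necks, we set $\eta=\zeta=1$ and $\xi=0$.

By (3.1), on $\{r\le2\rho_j\}$ we have
$$[\psi]_2\le C'k_j,\qquad-\int_{r\le2\rho_j}\Delta_x\psi\,dx=\varpi(2\rho_j)^{m-1}\gamma_\varepsilon'(2\rho_j)=(1+o(1))\,\varpi\varepsilon^{m-1}.\tag{3.9}$$
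Here and below, $C'$ depends only on $N$, $a_i^\pm$ and $\lambda$.

**Lemma 3.2.** *The hypersurface $\Sigma$ is embedded. It bounds a domain $\Omega$ that contains the bodies, and $\overline\Omega$ is a ball with $n$ one-handles.*

*Proof.* Up to errors $o(1)$, $U_1$ is a unit ball tangent to $\omega_0^\perp$ and to its mirror image, and the part of $U_0$ near $U_1$ is a half-space tangent to this ball. So it suffices to examine each neck in $\{r\le1/4\}$. For $r\le8\varepsilon$, after dilation by $1/\varepsilon$, $\Sigma$ is $\mathcal C^1$-close to $\mathcal C_1$.

For $r\ge4\varepsilon$, the distance between the two sheets along the axis is the sum of their functions $f$. Put $\rho=\rho_i$ and note that $b_i=\rho^{1-\alpha}$. By Lemma 3.1, (3.6) and Young's inequality, this sum is at least
$$2\gamma_\varepsilon(\min\{r,\rho\})+r^2/4-C\rho r.$$
Now $\gamma_\varepsilon(\rho)/\rho^2\to\infty$. For $m=2$, this is because $\gamma_\varepsilon(\rho)\ge C^{-1}\rho^2\log n$. For $m\ge3$, it is because $\gamma_\varepsilon(\rho)\ge C^{-1}\rho^{m/(m-1)}$. Moreover, $\gamma_\varepsilon(r)/r\ge c_0\gamma_\varepsilon(\rho)/\rho$ for $4\varepsilon\le r\le\rho$, by concavity. Hence the sum is positive for $r\le\rho$. It is also positive for $r\ge\rho$, since $r^2/4-C\rho r\ge-C\rho^2$.

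For $4\varepsilon\le r\le2\rho_j$, we have $h_j-\gamma_\varepsilon\ge C^{-1}k_j\rho_j^2$. So (3.7) and (3.8) give
$$0\le h_j+w-f\le2h_j.\tag{3.10}$$
For $r\le4\varepsilon$, $\Sigma$ lies below the height $\gamma_\varepsilon(4\varepsilon)+o(\varepsilon)$, and the cap lies above $\gamma_\varepsilon(8\varepsilon)-o(\varepsilon)$. Thus $U\subset\Omega$. Finally, $\overline\Omega$ is connected and consists of $n+1$ balls joined by $2n$ one-handles. ∎

Where $\eta\ne0$, we identify points of $\Sigma$ with points of $\partial U$ (keeping $x$ fixed on the necks), and then radially with points of $\mathbb S$. On a cap, the Jacobian of $x\mapsto\theta$ is $(1+o(1))R_U^{-m}$.

**Lemma 3.3.** *The function $Z=H_\Sigma-\eta H_U-\xi$ vanishes outside the regions $\{r\le2\rho_j\}$. In such a region, $Z=\Delta_x\psi+Z'$, with*
$$\|Z'\|_p\le Cb_j,\qquad\|\zeta Z'\|_p=o(b_j).$$

*Proof.* The first assertion follows from (3.8). Next, we have
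$$Z'=\big(J(\eta w)-\eta\Delta_xw\big)+\big(J(\chi_j\phi)-\xi\big)+(J-\Delta_x)\psi+\eta(\Delta_xw-H_U)+Q(\varphi).$$
By (2.3), the first term is at most $C_0(\varepsilon/r)^2[w]_2$. Its norm is therefore at most $Cb_j$, and at most $C\Lambda^{-2}b_j$ on the support of $\zeta$.

The other four terms have norm $o(b_j)$. The second is supported in $\{\rho_j\le r\le2\rho_j\}$, where it is at most $C_0[\phi]_1/\rho_j=o(k_j)$ by (3.7). The third is $o(k_j)$ by (2.3) and (3.9). The fourth is at most $C_0|\nabla w|^2|\nabla^2w|$. Finally, by (3.6) and (3.7),
$$\|Q(\varphi)\|_p\le C\big(b_j\rho_j^\alpha+b_i\varepsilon^\alpha\log n\big)\,b_i\log n=o(b_j).\qquad∎$$

## 4 The torsion function near the necks

Write $d_{\mathcal O}=\operatorname{dist}(\cdot,\partial\mathcal O)$. We use the following classical fact.

**Theorem A.** *Suppose that $\partial\mathcal O\cap B_1$ is a graph through the origin, of $\mathcal C^{1,\alpha}$ norm at most $M$. Let $v>0$ vanish on this graph, and let $-\Delta v$ be a nonnegative constant in $\mathcal O\cap B_1$. Then there is $c=c(N,\alpha,M)>0$ such that, in $\mathcal O\cap B_c$, the function $v$ is $\mathcal C^1$ up to the boundary, and the ratio of any two values of $v/d_{\mathcal O}$ is at least $c$.*

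For harmonic $v$, this combines the Carleson estimate [JK] with the gradient bound and the Hopf lemma in $\mathcal C^{1,\alpha}$ domains [Wi]. In general, one first subtracts a multiple of the torsion function of a $\mathcal C^{1,\alpha}$ subdomain. The same subtraction gives the interior Harnack inequality for such $v$.

Applying Theorem A to the Green function of a body $U$, in each variable and at scale $|X-X'|$, we obtain the usual bounds for its Poisson kernel:
$$P_U(X,X')\asymp d_U(X)\,|X-X'|^{-N}.\tag{4.1}$$
We also have $u_U\asymp R_Ud_U$ and $q_U\asymp R_U$.

Let $u$ be the torsion function of $\Omega$. For a half-neck of type $j$, put $A_j=u(o+e/10)$. Let $j'$ be the type of the other half of the same neck.

**Lemma 4.1.** *For $X\in\Omega$ with $z\ge0$ and $|X-o|\le1/10$,*
$$u(X)\asymp d_\Omega(X)\Big(A_j+A_{j'}\frac{\varepsilon^N}{(\varepsilon+|X-o|)^N}\Big).\tag{4.2}$$

*Proof.* Take $o=0$ and put $\mathsf u(s)=u(se)$. By Lemma 3.1 and (3.6)–(3.9), near a point $X$ and at scale $s=\varepsilon+|X|$, $\Sigma$ has $\mathcal C^{1,\alpha}$ bounds depending only on $N$. Theorem A and Harnack's inequality give
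$$u(X)\asymp d_\Omega(X)\,\mathsf u(s)/s.\tag{4.3}$$
The same estimates show that, on $\Sigma$,
$$|z|\le C_0|X|\big((\varepsilon/|X|)^\alpha+|X|^\alpha\big).$$

*Step 1: barriers.* Let $M$ be large, and put
$$r_1=M\varepsilon,\qquad r_2=1/M,\qquad\iota=C_0M^{-\alpha},\qquad\vartheta=(r_1/|X|)^\alpha+(|X|/r_2)^\alpha.$$
Let $W$ be the component of $\Omega\cap\{r_1<|X|<r_2\}$ that meets the positive axis. On its lateral boundary $|z|\le\iota\vartheta|X|$, and in $W$ we have $z\ge-\iota\vartheta|X|$. Also $\vartheta\le2$ in $W$, and $\vartheta\ge1$ on the two spheres.

For $k\notin\mathbb Z$, let $\mathsf h_k$ be the axially symmetric harmonic function, homogeneous of degree $k$ and defined off the negative axis, that equals $|X|^k$ on $\{z=0\}$. To see that it exists, take the solution of the corresponding ordinary differential equation on $\mathbb S$ that is regular at the north pole. It does not vanish on the equator, since otherwise odd reflection would produce a spherical harmonic of noninteger degree.

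For $k\in\{1,-m\}$, define the harmonic functions
$$v_k^\pm=z|X|^{k-1}\pm3\iota\big(r_1^\alpha\,\mathsf h_{k-\alpha}+r_2^{-\alpha}\,\mathsf h_{k+\alpha}\big).$$
We have $\mathsf h_{k\pm\alpha}\ge\frac23|X|^{k\pm\alpha}$ for $|z|\le c_0|X|$, and $|\mathsf h_{k\pm\alpha}|\le C_0|X|^{k\pm\alpha}$ in $W$. Hence we can fix $M=M(N)$ so large that, in $\overline W$:

- $v_k^+\ge\iota\vartheta|X|^k$;
- $v_k^-\le0$ wherever $z\le2\iota\vartheta|X|$;
- $|v_k^\pm|\le2|X|^k$, and $v_k^\pm\ge|X|^k/2$ on the axis.

*Step 2: comparison.* On the two spheres, the points with $z\ge2\iota\vartheta|X|$ satisfy $d_\Omega\ge c_0|X|$. Also $\mathsf u(r_2)\ge c_0$, because $u\ge u_U$. By (4.3), the following inequalities hold on $\partial W$, and hence in $W$ by the maximum principle:
$$\begin{aligned}u+\tfrac N2z^2&\le C_0\big(\mathsf u(r_2)\,v_1^++\mathsf u(r_1)\,r_1^m\,v_{-m}^+\big),\\ u&\ge c_0\,\mathsf u(r_2)\big(v_1^--C_0r_1^Nv_{-m}^+\big),\\ u&\ge c_0\,\mathsf u(r_1)\,r_1^m\big(v_{-m}^--C_0r_2^{-N}v_1^+\big).\end{aligned}$$
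We evaluate them on the axis, and use Harnack's inequality when $s$ is comparable to $\varepsilon$ or to $1$. This gives
$$\mathsf u(s)\asymp A_js+u(0)(\varepsilon/s)^m\qquad\text{for }\varepsilon\le s\le1/5.\tag{4.4}$$

*Step 3: the value at the center.* Taking $s=\varepsilon$ on both sides of the neck gives $u(0)\ge c_0\varepsilon(A_j+A_{j'})$. Conversely, apply the maximum principle to $u+|X|^2/2$ in $\Omega\cap B_{M'\varepsilon}$. By (4.3) and (4.4),
$$u(0)\le C_0M'\varepsilon(A_j+A_{j'})+C_0(M')^{-m}u(0)+(M'\varepsilon)^2.$$
Choosing $M'=M'(N)$ large, we find $u(0)\asymp\varepsilon(A_j+A_{j'})$. Now (4.3) and (4.4) give (4.2). ∎

The effect of the necks on the right side of (2.1) is measured by
$$I=m(1-\delta)\Big(\frac1q-\frac\eta{q_U}\Big).$$
On the sphere associated with a body $U$, define
$$\mathcal E(\theta)=\sum\big(1+R_U|\theta-\theta_*|/\rho_j\big)^{-N},$$
where the sum runs over the directions $\theta_*$ of its base points and $j$ is the type. Also put
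$$\Theta(\theta)=\min\{1,\ (a_1s_1/|\theta+e_1|)^N\}.$$

**Proposition 4.2.** *We have $|I|\le C_0$ on $\Sigma$. For the large body, $R|\zeta I|\le C_0\mathcal E$. For the body $U_1$,*
$$-C_0\Theta-C_0\mathcal E\le\zeta I\le-c_0\Theta+C_0\mathcal E.\tag{4.5}$$

*Proof.* In a body $U$, the function $u-u_U$ is harmonic and nonnegative. Its boundary values equal $u$ on the caps and vanish elsewhere. Let $F_j$ be the integral of $u$ over a cap of type $j$.

On such a cap, $|X-o|\asymp h_j+r$, and $d_\Omega\le C_0h_j$ by (3.10). Also $d_\Omega\ge c_0h_j$ for $r\le c_0h_j$, since $|z|\le C_0r$ on the neck. Integrating (4.2), with $N=m+1$, gives
$$c_0A_{j'}\varepsilon_j^N\le F_j\le C_0\big(A_jh_j\rho_j^m+A_{j'}\varepsilon_j^N\big).\tag{4.6}$$

The base points of $U_0$ lie on a circle, with spacing close to $2$. Hence (4.1) yields
$$c_0n\le A_0\le C_0(n+F_0),\qquad c_0\le A_1,A_2\le C_0(1+F_1+F_2).$$
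Since $h_j\rho_j^m\to0$ and $n\varepsilon_1^N\to0$, we can insert (4.6) and absorb the error terms. This gives $A_0\asymp n$ and $A_1\asymp A_2\asymp1$. Then (3.1) and (4.6) give
$$F_0\le n\rho_0^N,\qquad F_1\asymp(a_1s_1)^N,\qquad F_2\le\rho_2^N.\tag{4.7}$$

On the parts $\{r\le4\rho_j\}$ of the half-necks, (4.2) gives $q\ge c_0R_U$, so $|I|\le C_0/R_U$. There $\mathcal E\ge c_0$, and all the claims follow. At the remaining points of $\Sigma$, which belong to $\partial U$, (4.1) gives
$$q-q_U\asymp\sum F_j|X-o|^{-N},$$
the sum being over the caps of $U$. Since $q_U\asymp R_U$, we have
$$-R_UI\asymp\min\{1,(q-q_U)/R_U\}.$$
The claims now follow from (4.7). ∎

## 5 Existence of nontrivial solutions in the one phase case

### 5.1 The fixed point map

On $\Sigma$, define
$$\mathcal R=\frac{m(1-\delta)}q-H_\Sigma+\xi+\frac\eta{R_U}(Lg+m\delta).\tag{5.1}$$
Let $\mu_0^*$ and $\mu_1^*$ be the functions $R_U\zeta\mathcal R$ for $U_0$ and $U_1$, viewed on $\mathbb S$ and extended by zero near the base directions. On a neck of index $i$, define $\xi_i^*$ by
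$$(1-\zeta)\mathcal R=\Lambda b_i\,\varepsilon_i^{-m/p}\,\xi_i^*(\cdot/\varepsilon_i).$$
These functions have the symmetries and supports required in $\mathcal X$. Finally, put
$$E_1=-\int_{\mathbb S}\mu_1^*\,\theta_1,\qquad E_2=\int_{\mathbb S}\mu_1^*\,(1+\theta_1)-\int_{\mathbb S}\mu_0^*.$$
The quantity $E_1$ is the net force on a small ball. The quantity $E_2$ compares the constants $d$ on the small and large balls.

**Lemma 5.1.** *Suppose that $\mu_0^*=\mu_0$, $\mu_1^*=\mu_1$, $\xi_i^*=\xi_i$ for $i=1,2$, and $E_1=E_2=\kappa=0$. Then $\Sigma$ is smooth and satisfies (2.1).*

*Proof.* By symmetry, $\mu_0$ has no component of degree one, and that of $\mu_1$ is a multiple of $\theta_1$. Hence $E_1=E_2=0$ gives $\Pi\mu_0=\Pi\mu_1=m\delta$. As $\kappa=0$, we get $Lg_0+m\delta=\mu_0$ and $Lg_1+m\delta=\mu_1$.

Since $\eta\zeta=\zeta$, the last two terms of (5.1) add up to $(1-\zeta)\mathcal R+\zeta\mathcal R=\mathcal R$. This proves (2.1).

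As $\Sigma$ is $\mathcal C^{1,\alpha}$, the function $q$ is positive and $\mathcal C^\alpha$. Then (2.1) and Schauder theory show that $\Sigma$ is $\mathcal C^{2,\alpha}$. Iterating, we find that $\Sigma$ is smooth [GT]. ∎

### 5.2 Estimating the map

**Proposition 5.2.** *For $l=1,p$, we have*
$$\|\mu_0^*\|_l\le C'\beta_l,\qquad\|\mu_1^*\|_l\le C's_1^{m/l},\qquad\|\mu_1^*\|_{L^l(\mathbb S')}\le C's_2^{m/l},\qquad\|\xi_i^*\|_p=o(1),$$
*where $C'$ is independent of $K$ and $T$. Moreover,*
$$\int_{\mathbb S}\mu_0^*=(1+o(1))\,\pi^{m-1}\varpi\,a_1^{m-1}n^{2-m}s_1^m.\tag{5.2}$$
*Finally, set $N'=1$ if $m=2$, and $N'=N$ if $m\ge3$. Then, up to errors of absolute value at most $C_0\lambda^m+o(1)$,*
$$\varpi a_1^{m-1}-C_0a_1^m\ \le\ s_1^{-m}E_1\ \le\ \varpi a_1^{m-1}-c_0a_1^m,\tag{5.3}$$
$$2\varpi a_2^{m-1}-C_0a_1^{N'}\ \le\ s_2^{-m}E_2\ \le\ 2\varpi a_2^{m-1}-c_0a_1^{N'}.\tag{5.4}$$

*Proof.* Since $H_U=H_g/R_U$ and $q_U=R_Uq_g$, we can rewrite (5.1) as
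$$\mathcal R=I-Z+\frac\eta{R_U}\mathcal N',\qquad\text{where }\mathcal N'=m\delta\Big(1-\frac1{q_g}\Big)-\mathcal N(g).\tag{5.5}$$

*Step 1: the term $\mathcal N'$.* We claim that, for $l=1,p$,
$$\|\mathcal N'\|_l=o(\beta_l)\ \text{ for }U_0,\qquad\|\mathcal N'\|_l=o(s_2^{m/l})\ \text{ for }U_1.\tag{5.6}$$
By Lemma 2.1(1), the first summand of $\mathcal N'$ is uniformly $o(\beta_1)$, which suffices in both cases.

For $U_0$, Lemma 2.1(2) and (3.4) give $\|\mathcal N(g_0)\|_l\le C\beta_p\beta_l$ for each fixed $l\in(1,p]$. This settles $l=p$. Since $\beta_p$ decays like a power of $n$, we have $\beta_p\beta_l=o(\beta_1)$ for $l$ close enough to $1$. This settles $l=1$.

For $U_1$, we have $\|\mathcal N(g_1)\|_p\le Cs_1^{2m/p}=o(s_2^{m/p})$, because $2m>N$. Next apply Lemma 2.1(3) with $l=4m/(2m+3)$. For any fixed $l'\in(1,p]$, it gives
$$\|\mathcal N(g_1)\|_1\le Cs_1^{m+3/2}+Cs_1^{2m/p+m/l'}.$$
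Since $2m/p>1$, for $l'$ close to $1$ this is $o(s_1^N)$, and hence $o(s_2^m)$. This proves (5.6).

*Step 2: the large body.* On $\mathbb S$, the $n$ caps have total measure at most $C_0n^{1-m}\rho_0^m$. By (3.9), the terms $-R\Delta_x\psi$ have $L^l$ norm at most $C'\beta_l$. Their total integral is $(1+o(1))\,nR^{1-m}\varpi\varepsilon_1^{m-1}$.

By Lemma 3.3 and Hölder's inequality, the terms $R\zeta Z'$ have norm $o(\beta_l)$. By Proposition 4.2,
$$\|R\zeta I\|_l\le C_0\|\mathcal E\|_l\le C_0\beta_l/(nk_0)=o(\beta_l).$$
Together with (5.6), this proves the bounds on $\mu_0^*$ and (5.2).

*Step 3: the small body.* On a cap of type $j\in\{1,2\}$, the term $\Delta_x\psi$ has $L^l$ norm at most $C's_j^{m/l}$, and $\zeta Z'$ has norm $o(s_j^{m/l})$. Both $\Theta$ and $\mathcal E$ have $L^l(\mathbb S)$ norm at most $C's_1^{m/l}$. On $\mathbb S'$, the function $\Theta$ and the type 1 term of $\mathcal E$ are at most $C's_1^N\le C's_2^m$. The type 2 terms of $\mathcal E$ have norm at most $C_0s_2^{m/l}$. With (4.5) and (5.6), this proves the bounds on $\mu_1^*$.

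*Step 4: the necks.* On $\{r\le2\Lambda\varepsilon_i\}$ we have $\|I\|_p\le C_0(\Lambda\varepsilon_i)^{m/p}\le b_i$, and $\|Z\|_p\le Cb_i$ by Lemma 3.3. By (5.6), the last term of (5.5) has norm $o(b_2)$ on halves of types 1 and 2. On a half of type 0, symmetry bounds its norm by $R^{m/p-1}n^{-1/p}o(\beta_p)=o(b_0)$. Thus $\|\xi_i^*\|_p\le C/\Lambda=o(1)$.

*Step 5: the balancing conditions.* On the cap of type 1, $1+\theta_1=O(s_1^2)$. On the two caps of type 2, $\theta_1=o(1)$. Recall that $\varepsilon_i^{m-1}=a_i^{m-1}s_i^m$ and $s_1^{m+2}=o(s_2^m)$. By (3.9), Lemma 3.3 and (5.6),
$$\begin{aligned}E_1&=\varpi a_1^{m-1}s_1^m+\int\zeta I-\int\zeta I\,(1+\theta_1)+o(s_1^m),\\ E_2&=2\varpi a_2^{m-1}s_2^m+\int\zeta I\,(1+\theta_1)-\int\mu_0^*+o(s_2^m).\end{aligned}$$
Since $1+\theta_1=|\theta+e_1|^2/2$ and $\dim\mathbb S=N-1$, we have
$$\int\Theta\asymp(a_1s_1)^m,\qquad\int\Theta\,(1+\theta_1)\asymp(a_1s_1)^N,$$
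$$\int\mathcal E\le C_0\lambda^ms_1^m,\qquad\int\mathcal E\,(1+\theta_1)\le C_0(\rho_1^N+\rho_2^m)\le C_0\lambda^ms_2^m.$$
Inserting (4.5) in the formula for $E_1$ gives (5.3).

It remains to prove (5.4). If $m=2$, then $s_1^N=o(s_2^m)$, and $\int\mu_0^*\asymp a_1s_2^m$ by (5.2). If $m\ge3$, then $s_1^N=s_2^m$, and $\int\mu_0^*=o(s_2^m)$ because $1/n=o(s_1)$. In both cases, (5.4) follows from (4.5). ∎

### 5.3 Applying the fixed point theorem

**Theorem B** (Schauder–Tychonoff)**.** *A continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.*

*Proof of Theorem I.* We first fix the constants.

- Choose $a_1^-$ so small that the left side of (5.3) is positive at $a_1^-$. Choose $a_1^+$ so large that the right side is negative at $a_1^+$.
- Choose $a_2^\pm$ so that, for all $a_1\in[a_1^-,a_1^+]$, the right side of (5.4) is negative at $a_2^-$ and the left side is positive at $a_2^+$.
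- Choose $\lambda$ so small that the errors $C_0\lambda^m$ do not alter these signs.
- Put $K=2C'$, with $C'$ as in Proposition 5.2.
- By (3.3), choose $T$ so large that $\kappa$ has the sign of $t$ when $|t|=Ts_2$.

All these constants depend only on $N$. Now fix $n$ large. Let $\langle\cdot\rangle$ denote the nearest point projection onto the relevant interval, and define
$$\mathcal T(a_1,a_2,t,\mu_0,\mu_1,\xi_1,\xi_2)=\big(\langle a_1+E_1\rangle,\ \langle a_2-E_2\rangle,\ \langle t-\kappa\rangle,\ \mu_0^*,\ \mu_1^*,\ \xi_1^*,\ \xi_2^*\big).$$
By Proposition 5.2, $\mathcal T$ maps $\mathcal X$ into itself. The set $\mathcal X$ is closed, bounded and convex in a separable reflexive space. It is therefore compact and metrizable in the weak topology.

We check that $\mathcal T$ is weakly continuous. Along a weakly convergent sequence in $\mathcal X$, the functions $g_0$, $g_1$ and $\phi$ converge weakly in $W^{2,p}$ and strongly in $\mathcal C^{1,\alpha/2}$ (locally, in the case of $\phi$). The numbers $\delta,\kappa,\ell,R$ converge as well. Hence the hypersurfaces and the identification maps converge in $\mathcal C^{1,\alpha/2}$.

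By global $\mathcal C^{1,\alpha}$ estimates and uniqueness for the torsion problem, $q$ converges uniformly to a positive limit. The mean curvature is affine in the second derivatives, with uniformly convergent coefficients. Thus every term of (5.1) converges weakly in $L^p$, and $\mathcal T$ is continuous.

Theorem B provides a fixed point. By the signs arranged above, none of its first three coordinates is an endpoint of its interval. Hence $E_1=E_2=\kappa=0$. By Lemma 5.1, $\Omega$ is a smooth solution with $d=(1-\delta)m/N$.

Set $\Omega_n=\Omega/R$. Property (1) is Lemma 3.2. Property (2) holds because $g_0\to0$ uniformly, and $\Omega$ contains $U_0$ and lies within a bounded distance of it. Finally, (5.2) gives
$$\delta\asymp n^{2-m}s_1^m=n^{-(2N-6+2/N)},$$
which is (3). ∎

## 6 The two phase case

*Proof of Theorem II.* Fix $n\ge n_0$. For small $\varrho>0$, the set $\varrho D$ lies in the unit ball, which is well inside $U_0$ for every element of $\mathcal X$. Let $u^\varrho\in H_0^1(\Omega)$ solve $-\operatorname{div}(\sigma\nabla u^\varrho)=N$ with inclusion $\varrho D$. Then
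$$\int_\Omega\sigma|\nabla(u^\varrho-u)|^2=(1-\sigma_c)\int_{\varrho D}\nabla u\cdot\nabla(u^\varrho-u).$$
So $u^\varrho\to u$ in $H_0^1(\Omega)$ as $\varrho\to0$, uniformly over $\mathcal X$. The difference $u^\varrho-u$ is harmonic near $\Sigma$ and vanishes on $\Sigma$. Boundary estimates therefore show that $q^\varrho=|\nabla u^\varrho|$ converges to $q$, uniformly on $\Sigma$ and over $\mathcal X$.

Replace $q$ by $q^\varrho$ in (5.1). The resulting map is still weakly continuous, and it respects the symmetries because $D$ does. In Section 5, the norm bounds defining $\mathcal X$ were recovered with a factor $1/2$ to spare. Moreover, $E_1$ and $E_2$ were bounded away from zero on the relevant compact faces of $\mathcal X$, and $\kappa$ is unchanged.

For small $\varrho$, the fixed point argument therefore applies again, and the proof of Lemma 5.1 gives a solution $(\varrho D,\Omega)$. By scaling, $(D,\Omega/\varrho)$ is also a solution, and its diameter tends to infinity as $\varrho\to0$. ∎

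**Remark 6.1.** For Serrin's condition, a spherical inclusion with a nonspherical outer domain is known to occur through bifurcation, just as for (1.3) (see [Ca, Section 6]). The two conditions thus behave alike near trivial solutions. Theorem I shows that their global behavior differs already in the one phase case. Our construction does not decide whether convex, or contractible, one phase solutions in dimension $N\ge3$ must be balls.

## 7 Appendix

*Proof of Lemma 2.2.* By scaling, we may take $\varepsilon=1$. The factor $|V\cdot\nu|$ is positive, tends to $1$ at infinity, and has $k$-th derivatives of size $O(r^{-k})$. It therefore suffices to solve
$$(\Delta_{\mathcal C_1}+|A|^2)\phi=\xi$$
with the stated bounds. Write the metric as $ds^2+r^2g_{\mathbb S^{m-1}}$, and decompose $\xi$ into spherical harmonics on $\mathbb S^{m-1}$.

In degrees $0$ and $1$, we solve the resulting ordinary differential equations with zero Cauchy data at the waist. On $\{r\le4\Lambda\}$, the solutions are bounded in $W^{2,p}$ by $C_\Lambda\|\xi\|_p$. Beyond the support of $\xi$, they are linear combinations of the geometric Jacobi fields. In degree $0$, these come from the axial translation and the dilation, and are $O(\log2r)$. In degree $1$, they come from horizontal translations and rotations, and are $O(r)$. If $\xi$ is even in $x$, the degree one part is absent.

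For the remaining degrees, note that horizontal translations give the positive solution $r^{1-m}$ of the homogeneous degree one equation. Consequently, for compactly supported $\phi$,
$$\int\Big(|\partial_s\phi|^2+\frac{m-1}{r^2}\phi^2-|A|^2\phi^2\Big)\ge0.$$
In degrees at least $2$, the eigenvalues of $-\Delta_{\mathbb S^{m-1}}$ are at least $2m$. On such functions, therefore,
$$\int\big(|\nabla\phi|^2-|A|^2\phi^2\big)\ge(m+1)\int r^{-2}\phi^2.$$
Since $|A|^2\le C_0r^{-2}$, this quadratic form also controls $\int|\nabla\phi|^2$. The Lax–Milgram theorem gives a unique solution of finite energy, and it satisfies $\int r^{-2}\phi^2\le C_\Lambda\|\xi\|_p^2$.

Interior estimates bound this solution in $W^{2,p}(r\le4\Lambda)$. On the dyadic annuli beyond, they give
$$|\phi|+r|\nabla\phi|+r^2|\nabla^2\phi|\le C_\Lambda r^{1-m/2}\|\xi\|_p\le C_\Lambda\|\xi\|_p.$$

We add the three parts. Since $1/r\in L^p(\mathcal C_1)$ for $p>m$, all the stated bounds follow. The construction is linear and commutes with the symmetries of $\mathcal C_1$. ∎
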